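\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PN}{\mathcal{P}_n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\NK}{[n]^{(k)}}

\begin{document}

\title{On symmetric intersecting families, by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellis, Kalai and Narayanan proved that for $k\le n/2$, an intersecting family of $k$-element subsets of $\{1,\dots,n\}$ with a transitive automorphism group has at most $2\exp(-c(n-2k)(\log n)/n)\binom nk$ members, where $c>0$ is a universal constant. Their proof rests on the Friedgut--Kalai sharp threshold theorem. We give a short proof from first principles, with $c=1/12$, in which that theorem is replaced by a direct induction on pairs of cross-intersecting families.
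\end{abstract}
\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, let $\PN$ be the collection of all subsets of $[n]$, and let $\NK$ consist of those with $k$ elements. Call $\A\subset\PN$ \emph{intersecting} if $x\cap y\ne\varnothing$ for all $x,y\in\A$. For $1\le k\le n/2$, Erd\H{o}s, Ko and Rado~\cite{EKR} showed that an intersecting subfamily of $\NK$ has at most $\binom{n-1}{k-1}$ members, a bound attained by the sets through a fixed point.

Babai asked how much is lost if no point may play a special role. A family is \emph{symmetric} if it is invariant under a transitive group of permutations of $[n]$, and $s(n,k)$ denotes the largest size of a symmetric intersecting subfamily of $\NK$. Ellis, Kalai and Narayanan~\cite{EKN} proved the following theorem, with an unspecified positive constant in place of $1/12$. The purpose of this note is to give a simpler proof. Logarithms are natural throughout.

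\begin{theorem}\label{thm:main}
For all positive integers $n$ and $k$ with $k\le n/2$,
\[
s(n,k)\le 2\exp\left(-\frac{(n-2k)\log n}{12n}\right)\binom nk .
\]
\end{theorem}

The difficult part of the proof in~\cite{EKN} is an appeal to the sharp threshold theorem of Friedgut and Kalai~\cite{FK}, which in turn depends on an extension of the Kahn--Kalai--Linial theorem~\cite{KKL} to biased measures. The most direct route to these results that we know is that of Falik and Samorodnitsky~\cite{FS} and of Rossignol~\cite{Ros}. There one proves a logarithmic Sobolev inequality on the biased cube, splits the Dirichlet form along a martingale, deduces a lower bound on the total influence, and integrates the resulting differential inequality. When $k$ is small compared with $n/\log n$, bounds stronger than Theorem~\ref{thm:main} come from the work of Kupavskii and Zakharov~\cite{KZ} and of Keller, Lifshitz and Marcus~\cite{KLM}, but these do not give the theorem for $k$ linear in $n$. Chang~\cite{Chang} recently gave an elementary treatment of the related problem for $3$-wise intersecting families, using the fact that such families are sum-free.

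Our proof needs none of these results. We use the intersection property at every step of an induction on $n$, and this bounds the measure of the family directly. The only tools we take for granted are the mean value theorem and the AM--GM, H\"older and Chebyshev inequalities.

Several ingredients have precedents. Comparing the $L^1$ and $L^2$ norms of martingale differences is the central idea of~\cite{FS,Ros}, which are the closest earlier arguments. The weights in our induction are those of the biased disjointness graph in Friedgut's spectral method~\cite{F}, and Talagrand~\cite{T} bounded correlations in terms of influences by an induction on pairs of increasing families. Lemma~\ref{lem:two} is a two-point hypercontractive inequality of the kind studied by Bonami~\cite{B} and by Ahlswede and G\'acs~\cite{AG}; its proof is short because we do not need the best exponent. Choosing the bias by the mean value theorem is a standard device, used for instance in~\cite{DS,DF}.

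For completeness, we also derive the principal consequence drawn in~\cite{EKN}, using the construction given there for the lower bound.

\begin{theorem}\label{thm:threshold}
Let $1\le k=k(n)\le n/2$. Then $s(n,k)=o\bigl(\binom{n-1}{k-1}\bigr)$ as $n\to\infty$ if and only if $(1/2-k/n)\log n\to\infty$.
\end{theorem}

Section~\ref{s:upper} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{s:lower} recalls the construction and deduces Theorem~\ref{thm:threshold}, and Section~\ref{s:conc} mentions some remaining questions.

\section{Upper bounds}\label{s:upper}

Let $0<p<1/2$ and $0\le\theta\le 1/2-p$, and put $q=1-p$ and $r=2/(1+\theta)$. For pairs $a=(a_0,a_1)$ and $b=(b_0,b_1)$ of nonnegative reals, write
\[
\bar a=qa_0+pa_1,\qquad \Delta a=a_1-a_0,\qquad \|a\|_s=(qa_0^s+pa_1^s)^{1/s},
\]
and define
\[
K(a,b)=(q-p)a_0b_0+pa_0b_1+pa_1b_0 .
\]
What matters about $K$ is that its coefficients are nonnegative and that it has no term in $a_1b_1$. Expanding gives
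\begin{equation}\label{eq:alg}
\bar a\,\bar b=K(a,b)+p^2\Delta a\,\Delta b
\qquad\text{and}\qquad
\bar a^2=\|a\|_2^2-pq(\Delta a)^2 .
\end{equation}

\begin{lemma}\label{lem:two}
We have $K(a,b)\le\|a\|_r\|b\|_r$.
\end{lemma}

\begin{proof}
By homogeneity, assume that $\|a\|_r=\|b\|_r=1$. Write $a=u^{1+\theta}$ and $b=v^{1+\theta}$ coordinatewise, so that $\|u\|_2=\|v\|_2=1$, and let $D=|\Delta u\,\Delta v|$. By~\eqref{eq:alg}, we have $\bar u\bar v\le(\bar u^2+\bar v^2)/2\le1-pqD$. By Cauchy--Schwarz, $(u_0+u_1)^2$ and $(v_0+v_1)^2$ are at most $1/q+1/p=1/(pq)$. Hence, by~\eqref{eq:alg} again,
\begin{align*}
K(u,v)&\le \bar u\bar v+p^2D\le 1-p(q-p)D,\\
K(u^2,v^2)&\le 1+p^2D(u_0+u_1)(v_0+v_1)\le 1+pD/q .
\end{align*}
The AM--GM inequality $z^{1+\theta}\le(1-\theta)z+\theta z^2$ now gives
\[
K(a,b)\le(1-\theta)K(u,v)+\theta K(u^2,v^2)\le 1-\frac{pD}{q}\bigl((1-\theta)q(q-p)-\theta\bigr).
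\]
This is at most $1$, because $q-p\ge2\theta$ and $(1-\theta)q\ge(1-\theta)(1/2+\theta)\ge1/2$.
\end{proof}

Let $X\subset[n]$ contain each point independently with probability $p$, and write $\mu_p(\F)=\Prob(X\in\F)$. Suppose that $\F\subset\PN$ is \emph{increasing}, meaning that it contains all supersets of its members. Say that $i$ is \emph{pivotal} if $X\cup\{i\}\in\F$ and $X\setminus\{i\}\notin\F$, and consider the random variable
\[
d_i(\F)=\Prob\bigl(i\text{ is pivotal}\bigm| X\cap\{i+1,\dots,n\}\bigr),
\]
with the usual norms $\|d_i(\F)\|_s=(\E[d_i(\F)^s])^{1/s}$. Thus $\|d_i(\F)\|_1$ is the probability that $i$ is pivotal, known as the \emph{influence} of $i$.

For $n\ge1$, the \emph{sections} of $\F$ are the increasing families
\[
\F_0=\{x\subset[n-1]:x\in\F\}\quad\text{and}\quad\F_1=\{x\subset[n-1]:x\cup\{n\}\in\F\}.
\]
Note that $\F_0\subset\F_1$. Putting $a_j=\mu_p(\F_j)$ and conditioning on whether $n\in X$, we get
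\begin{equation}\label{eq:rec}
\begin{gathered}
\mu_p(\F)=\bar a,\qquad d_n(\F)=\Delta a,\\
\|d_i(\F)\|_s^s=q\|d_i(\F_0)\|_s^s+p\|d_i(\F_1)\|_s^s\qquad(i<n,\ s\ge1).
\end{gathered}
\end{equation}
Two standard identities follow, the first of which is the Margulis--Russo formula:
\begin{equation}\label{eq:sums}
\sum_{i=1}^n\|d_i(\F)\|_1=\frac{d}{dp}\mu_p(\F),
\qquad
pq\sum_{i=1}^n\|d_i(\F)\|_2^2=\mu_p(\F)\bigl(1-\mu_p(\F)\bigr).
\end{equation}
Indeed, both read $0=0$ when $n=0$. By~\eqref{eq:rec}, the two induction steps are the product rule $\bar a'=qa_0'+pa_1'+\Delta a$ and the identity $\bar a(1-\bar a)=qa_0(1-a_0)+pa_1(1-a_1)+pq(\Delta a)^2$, which comes from~\eqref{eq:alg}.

The next lemma is the main step. Families $\A$ and $\B$ are \emph{cross-intersecting} if every member of $\A$ meets every member of $\B$.

\begin{lemma}\label{lem:cross}
If $\A,\B\subset\PN$ are increasing and cross-intersecting, then
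\[
\mu_p(\A)\mu_p(\B)\le p^2\sum_{i=1}^n\|d_i(\A)\|_r\|d_i(\B)\|_r .
\]
\end{lemma}

\begin{proof}
If $n=0$, then one of the families is empty. For $n\ge1$, let $a_j=\mu_p(\A_j)$ and $b_j=\mu_p(\B_j)$. By~\eqref{eq:alg} and~\eqref{eq:rec},
\[
\mu_p(\A)\mu_p(\B)=K(a,b)+p^2\|d_n(\A)\|_r\|d_n(\B)\|_r .
\]
The pairs $(\A_0,\B_0)$, $(\A_0,\B_1)$ and $(\A_1,\B_0)$ are cross-intersecting, so the induction hypothesis applies to each of the three terms of $K(a,b)$. Writing $a^{(i)}_j=\|d_i(\A_j)\|_r$ and $b^{(i)}_j=\|d_i(\B_j)\|_r$, and then using Lemma~\ref{lem:two} and~\eqref{eq:rec}, we obtain
\[
K(a,b)\le p^2\sum_{i<n}K\bigl(a^{(i)},b^{(i)}\bigr)\le p^2\sum_{i<n}\|d_i(\A)\|_r\|d_i(\B)\|_r .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:biased}
Let $\F\subset\PN$ be increasing, intersecting and symmetric, and let $\alpha(p)=\mu_p(\F)$. Whenever $0<p<1/2$ and $0\le\theta\le1/2-p$, we have
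\[
\alpha(p)\le p\left(\frac{\alpha'(p)}{\sqrt n}\right)^{\theta}.
\]
\end{proposition}

\begin{proof}
Write $d_i=d_i(\F)$ and $\alpha=\alpha(p)$. Since $1/r=\theta+(1-\theta)/2$, H\"older's inequality gives $\|d_i\|_r\le\|d_i\|_1^\theta\|d_i\|_2^{1-\theta}$. By Lemma~\ref{lem:cross} with $\A=\B=\F$, and H\"older's inequality for the sum over $i$,
\[
\alpha^2\le p^2\Bigl(\sum_i\|d_i\|_1^2\Bigr)^{\theta}\Bigl(\sum_i\|d_i\|_2^2\Bigr)^{1-\theta}
=p^2\left(\frac{\alpha'(p)^2}{n}\right)^{\theta}\left(\frac{\alpha(1-\alpha)}{pq}\right)^{1-\theta}.
\]
The equality follows from~\eqref{eq:sums}, as symmetry makes all the influences equal. The case $\theta=0$ gives $q\alpha\le p(1-\alpha)$, that is, $\alpha\le p$. Hence $\alpha(1-\alpha)\le pq$, and the last factor may be dropped for every $\theta$.
\end{proof}

To finish, we pick a value of $p$, well inside the interval from $k/n$ to $1/2$, at which $\alpha'(p)$ is small.

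\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $k<n/2$. Let $\A\subset\NK$ be symmetric and intersecting, with density $\delta=|\A|/\binom nk$. The family $\F$ of all sets containing a member of $\A$ is increasing, intersecting and symmetric; let $\alpha(p)=\mu_p(\F)$. Conditional on $|X|\ge k$, a uniformly chosen $k$-element subset of $X$ is uniform on $\NK$, so
\begin{equation}\label{eq:transfer}
\alpha(p)\ge\delta\,\Prob(|X|\ge k).
\end{equation}

Define $t>0$ by $k/n+3t=1/2$. We claim that $\delta\le(t\sqrt n)^{-t}$. This is trivial if $t\sqrt n\le1$, so suppose otherwise. As $0\le\alpha\le1$, the mean value theorem provides $p\in(k/n+t,\,k/n+2t)$ with $\alpha'(p)\le1/t$. For this $p$, Chebyshev's inequality gives $\Prob(|X|<k)\le npq/(tn)^2\le1/4$. By~\eqref{eq:transfer} and Proposition~\ref{prop:biased} with $\theta=t$,
\[
\delta\le2\alpha(p)\le2p\,(t\sqrt n)^{-t}\le(t\sqrt n)^{-t},
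\]
as claimed. Since $t^{-t}\le e^{1/e}<2$ and $t/2=(n-2k)/(12n)$, the theorem follows.
\end{proof}

\section{Lower bounds for large $k$}\label{s:lower}

This section is needed only for Theorem~\ref{thm:threshold}. The construction by cyclic runs below and the method of counting are both due to Ellis, Kalai and Narayanan~\cite{EKN}. We restrict the range of $k$ to shorten the estimates.

\begin{lemma}\label{lem:lower}
If $n$ is sufficiently large and $n/3\le k\le n/2$, then
\[
s(n,k)\ge2^{-8}\exp\left(-\frac{9(n-2k)\log n}{n}\right)\binom nk .
\]
\end{lemma}

\begin{proof}
Put $p=k/n$ and $q=1-p$, and let $l$ be the least integer with $nq^{l-1}\le1/8$. As $q\le2/3$, we have $l\le3\log n$ for large $n$. Let $\R$ consist of the $k$-element subsets of $\mathbb Z_n$ that contain some cyclic interval of $l$ points and meet every such interval. This family is symmetric and intersecting.

Let $Y$ be a uniformly random $k$-element subset of $\mathbb Z_n$, and say that $Y$ \emph{splits} a set if it contains some but not all of its points. For $j\in\mathbb Z_n$, let $J_j=\{j,\dots,j+l+1\}$, and let $E_j$ be the event that $Y\cap J_j=\{j+1,\dots,j+l\}$ and that $Y$ splits every interval of $l-1$ points disjoint from $J_j$. On $E_j$, every interval of $l$ points other than $\{j+1,\dots,j+l\}$ is split. Indeed, if it meets $\{j+1,\dots,j+l\}$, then it also contains $j$ or $j+l+1$, and otherwise it contains an interval of $l-1$ points disjoint from $J_j$. So the events $E_j$ are disjoint, and each implies $Y\in\R$.

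For disjoint sets $U$ and $V$ with $|U|+|V|\le2l+1$, the probability that $Y$ contains $U$ and avoids $V$ is
\[
\binom{n-|U|-|V|}{k-|U|}\Big/\binom nk=\bigl(1+O(l^2/n)\bigr)p^{|U|}q^{|V|}.
\]
A union bound over the intervals of $l-1$ points therefore gives
\[
\Prob(E_j)\ge p^lq^2\bigl(1-np^{l-1}-nq^{l-1}-o(1)\bigr)\ge p^lq^2/2 .
\]
Since $nq^{l-2}>1/8$ and $q\ge1/2$, we conclude that $\Prob(Y\in\R)\ge np^lq^2/2\ge2^{-8}(p/q)^l$. Finally, $(q/p)^l\le\exp(l(q-p)/p)\le\exp(9(q-p)\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Put $\kappa=k/n$ and $\omega=(1/2-\kappa)\log n$, and recall that $\binom{n-1}{k-1}=\kappa\binom nk$. If $\omega$ is bounded along a subsequence, then by Lemma~\ref{lem:lower} the ratio $s(n,k)/\binom{n-1}{k-1}$ does not tend to zero.

Suppose instead that $\omega\to\infty$. When $\kappa\ge1/12$, Theorem~\ref{thm:main} bounds this ratio by $24e^{-\omega/6}$. When $\kappa<1/12$, we use the factor $p$ in Proposition~\ref{prop:biased}. Take $\delta$ and $\alpha$ as in the proof of Theorem~\ref{thm:main}. Since $\alpha(3\kappa)\le3\kappa$, there is $p\in(2\kappa,3\kappa)$ with $\alpha'(p)\le3$. By Chebyshev's inequality, a binomial variable with mean $2k$ is at most $k-1$ with probability at most $2k/(k+1)^2\le1/2$. As $\alpha$ is nondecreasing, \eqref{eq:transfer} and Proposition~\ref{prop:biased} with $\theta=1/4$ give
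\[
\delta\le2\alpha(2\kappa)\le2\alpha(p)\le6\kappa(3/\sqrt n)^{1/4}\le8\kappa n^{-1/8}.
\]
Hence the ratio is at most $\max\{24e^{-\omega/6},8n^{-1/8}\}$, which tends to zero.
\end{proof}

\section{Conclusion}\label{s:conc}

Symmetry was used in the upper bound only to make the influences equal. Without it, the proof of Proposition~\ref{prop:biased} shows that an increasing intersecting family with $p$-biased influences $I_1,\dots,I_n$ satisfies
\[
\mu_p(\F)\le p\,\bigl(I_1^2+\dots+I_n^2\bigr)^{(1-2p)/4}\qquad(0<p<1/2),
\]
with equality for the family of all sets through a fixed point. We do not know the best exponent here, or the best constant in Theorem~\ref{thm:main}.

Ellis, Kalai and Narayanan~\cite{EKN} conjecture that their construction by cyclic runs is exactly optimal when $(1+\varepsilon)\sqrt n\log n\le k\le n/2$ and $n$ is large in terms of $\varepsilon>0$. Our argument does not settle this, and it would be interesting to know how close a sharper form of Lemma~\ref{lem:cross} could come.

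\end{document}
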